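\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{set}[thm]{Setup}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bA}{\overline{A}}
\newcommand{\bE}{\overline{E}}
\newcommand{\bZ}{\overline{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ext}{Ext}

\title{\textbf{Threefolds with nef and bad anticanonical divisor and arbitrary fixed part}}
\author{Claude}
\date{Autonomous unpublished manuscript}

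\begin{document}
\maketitle

\begin{abstract}
We classify, up to crepant birational maps, the rationally connected threefolds $X$ with Gorenstein canonical singularities such that $-K_X$ is nef of numerical dimension two and not semi-ample. Nothing is assumed about the fixed part of $|-K_X|$. We prove that $3\le h^0(X,-K_X)\le 13$, and that each of these values is taken by a smooth threefold.
\end{abstract}

\section{Introduction}

After the classification of Fano threefolds, it is natural to ask for the complex projective threefolds whose anticanonical divisor is only nef. The decomposition theorem of Cao and H\"oring \cite{CH} puts the rationally connected ones at the centre of this question. Birkar, Di Cerbo and Svaldi \cite{BDS} proved that these are bounded up to flops.

We are concerned with the case where $-K_X$ is not semi-ample. For smooth $X$, Bauer and Peternell \cite{BP} showed that the numerical dimension $\nu(-K_X)$ is then $2$ and the Iitaka dimension $\kappa(-K_X)$ is $1$. Xie classified such $X$ when $|-K_X|$ has no fixed part \cite[Theorem 1.1]{X1}. If there is a fixed part $A$, then after flops $|-K_X|=A+|kF|$, where $F$ is a fibre of a morphism to $\PP^1$ \cite[Theorem 1.2]{X1}. The case of irrational $F$ was settled in \cite{X2}, and that of rational $F$ was left open.

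Our first theorem covers all cases and allows singularities. We write $F$ for the class of a fibre over $\PP^1$.

\begin{thm}\label{main}
Let $X$ be a projective rationally connected threefold with Gorenstein canonical singularities. Suppose that $-K_X$ is nef and not semi-ample, with $\nu(-K_X)=2$. Then $X$ is crepant birational to a Gorenstein canonical threefold $\bX$ of one of the following types.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $\bX\in|\cO(2)+4F|$ in $\PP(\cO_{\PP^1}^{\oplus2}\oplus\cO_{\PP^1}(-1)^{\oplus2})$.
\item $\bX=\PP(\cE)$ for a nef rank $2$ bundle $\cE$ on a smooth rational surface $T$, with $c_1(\cE)=-K_T$ and $c_2(\cE)=K_T^2$.
\item $\bX$ is the blow-up of a smooth point on a factorial terminal almost del Pezzo threefold of degree $1$.
\item $\bX$ is a conic bundle over the Hirzebruch surface $\FF_e$ with minimal section $\sigma$. More precisely, $\bX\in|\cO(2)+4\sigma+2(e-a)F|$ in $\PP(\cO(2F)\oplus\cG)$, where
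\[
\cG=\cO(aF-\sigma)\oplus\cO((a-e)F-\sigma)
\]
and $a,e\ge0$ are integers with $a+2e\le2$. The divisor $A=\bX\cap\PP(\cG)$ is prime. In this case we put $k=2$.
\item $\bX=\Bl_CY$, where $Y$ is a Gorenstein canonical threefold with a fibration $g\colon Y\to\PP^1$, and $-K_Y$ is nef, big and $g$-ample. There is a prime divisor $A\in|-K_Y-kF|$ with $k\ge2$, and $C$ is an effective Cartier divisor on $A$ such that
\[
-K_Y|_A\equiv C+aF,\qquad a\in\{0,1,2\}.
\]
We identify $A$ with its strict transform.
\end{enumerate}
In cases {\rm(4)} and {\rm(5)} we have moreover:
\begin{itemize}
\item[$(*)$] $-K_{\bX}$ has infinite order in the Picard group of the generic fibre of $A\to\PP^1$.
\end{itemize}

Conversely, let $\bX$ be any threefold of type {\rm(4)} or {\rm(5)} that has canonical singularities and satisfies $(*)$. Then $\bX$ satisfies the hypotheses of the theorem, and $|-K_{\bX}|=A+|kF|$.
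\end{thm}

If $X$ is smooth, it becomes a crepant resolution of $\bX$ after flops. Types (1)--(3) are Xie's, now with singularities allowed, and the converse for their general smooth members is in \cite{X1}. The threefolds of \cite{X2} are of type (2). Types (4) and (5) make up the case of a fixed part with rational $F$.

In type (5), let $n=K_Y^2\cdot F$ be the degree of the del Pezzo fibration. For $n=1$ we give equations for $Y$ (Proposition \ref{sextic}). For $n\ge2$ we show that every pair $(Y,A)$ as in (5) occurs (Proposition \ref{everyY}). We do not enumerate the deformation families of these weak Fano pairs.

All threefolds classified in \cite{X1,X2} have $h^0(X,-K_X)=3$. This fails in general, and the excess is governed by the singularities of the anticanonical curve of a fibre.

\begin{thm}\label{bound}
Let $X$ be as in Theorem \ref{main} and put $k=h^0(X,-K_X)-1$. Then
\[
\bigoplus_{m\ge0}H^0(X,-mK_X)\simeq\bigoplus_{m\ge0}H^0(\PP^1,\cO(km)),\qquad 2\le k\le12,
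\]
and $k=2$ in cases {\rm(1)--(4)}. In cases {\rm(4)} and {\rm(5)}, the anticanonical curve $D$ on the minimal resolution of a general fibre has one of Kodaira's configurations. Its log canonical threshold $\gamma$ satisfies
\[
\gamma k+(1-\gamma)a\le2,
\]
which gives the following bounds:
\[
\begin{array}{c|cccccccc}
D&I_m&II&III&IV&I_m^*&IV^*&III^*&II^*\\\hline
\gamma&1&5/6&3/4&2/3&1/2&1/3&1/4&1/6\\
k\le&2&2&2&3&4&6&8&12
\end{array}
\]
The bound in each column is attained by a smooth threefold. So is every pair of integers $k\ge2$, $a\ge0$ with $k+5a\le12$.
\end{thm}

Near the upper bound the classification is given by a single equation.

\begin{thm}\label{extremal}
Let $X$ be as in Theorem \ref{main}, with $h^0(X,-K_X)=k+1\ge10$. Then $X$ is of type {\rm(5)}, where $Y$ is the family of sextics
\[
y^2=x^3+\alpha t^4x+\beta t^5z+\beta't^6
\]
in $\PP(1,1,2,3)$ and $C$ is the section $(t:z:x:y)=(0:p:1:1)$. Here $\alpha,\beta,\beta',p$ are forms on $\PP^1$ of degrees $8,12-k,12,k-2$, and $\beta,p\neq0$.

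For $k=12$ one can take $\beta=1$ and $\beta'=0$. Every choice of $\alpha$ and $p\ne0$ then comes from a smooth $X$. Thus the threefolds with $h^0(X,-K_X)=13$ form one irreducible family, up to crepant birational maps.
\end{thm}

Let us outline the proof when there is a fixed part $A$ and $F$ is rational. The divisor $A$ may be non-reduced and may have vertical components, and an arbitrary extremal contraction need not preserve the nefness of $-K_X$. We therefore choose an extremal contraction of the generic fibre. We extend it over $\PP^1$ after flops, and pass to a relative anticanonical model $\bX$. The main step is to prove that $A$ becomes a prime divisor on $\bX$. For conic bundles this follows from the canonical bundle formula. For birational contractions it follows by computing an Euler characteristic in two ways (Proposition \ref{prime}).

Two earlier results are close to parts of this argument. For smooth $X$, assuming that $A$ has no vertical component, Xie showed that an extremal contraction over $\PP^1$ of a horizontal divisor leads to a weak Fano threefold \cite[Section 2]{X2}. For $n=1$ and $a=0$, the anticanonical model of $Y$ is a Fano threefold with base points of the kind studied by Jahnke and Radloff \cite{JR}, and the number $12$ already appears in their work.

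\section{Preliminaries}

We work over $\CC$, and $\PP(\cE)$ parametrises quotients. We use the cone, base-point-free and Kawamata--Viehweg vanishing theorems in their relative forms \cite{KM}.

Two varieties are \emph{crepant birational} if their canonical divisors have the same pullback to a common resolution. For Gorenstein canonical threefolds, this relation preserves the hypotheses of Theorem \ref{main} and the anticanonical ring. A $\QQ$-factorial terminalisation of such a threefold is factorial \cite[Lemma 5.1]{Ka88}. We may therefore work in the following setting.

\begin{set}\label{setup}
Let $X$ be a projective rationally connected threefold with factorial terminal singularities. Suppose that $L=-K_X$ is nef and not semi-ample, with $\nu(L)=2$.
\end{set}

We also write $L$ for the anticanonical divisor of any crepant model. Since $H^i(X,\cO_X)=0$ for $i>0$, Riemann--Roch gives, for every divisor $Z$ on $X$,
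\begin{equation}\label{RR}
\chi(X,Z)+\chi(X,-Z)=2+\tfrac12L\cdot Z^2.
\end{equation}

\begin{thm}[\cite{Cu}]\label{cut}
Let $\varphi$ be a $K$-negative extremal contraction of a projective factorial terminal threefold. If its image is a surface, then this surface is smooth and $\varphi$ is a conic bundle. If $\varphi$ is birational, then it is divisorial, and either it is the blow-up of a smooth point or it contracts a curve of anticanonical degree $1$.
\end{thm}

The next statement is the canonical bundle formula for generalised pairs, in the case of the base $\PP^1$.

\begin{thm}[{\cite[Theorem 1.4]{Fi}}]\label{cbf}
Let $f\colon V\to\PP^1$ be a fibration of a normal $\QQ$-factorial projective variety. Let $\Delta\ge0$ be a $\QQ$-divisor such that $(V,\Delta)$ is log canonical over the generic point. Let $M$ be a nef $\QQ$-divisor with $K_V+\Delta+M\sim_\QQ-cF$. For $p\in\PP^1$, let $t_p$ be the largest $t$ such that $(V,\Delta+tF_p)$ is sub-log canonical near the fibre $F_p$. Then
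\[
c+\sum_p(1-t_p)\le2.
\]
\end{thm}

Note that $t_p\le1$ for all $p$. The next two lemmas adapt \cite[Corollary 2.8 and Proposition 4.1]{X1}.

\begin{lem}\label{pencil}
In Setup \ref{setup} we have $\kappa(L)=1$, $\chi(L)=3$ and $H^2(X,L)=H^3(X,L)=0$. Moreover
\[
|L|=A+|kH|,\qquad k=h^0(X,L)-1\ge2,
\]
where $A$ is the fixed part and $|H|$ is a pencil with prime general member. Every member of $|L|$ is connected, and its components $G$ satisfy $L^2\cdot G=0$.

If no member of $|H|$ is supported in $A$, then the anticanonical ring is $\bigoplus_mH^0(\PP^1,\cO(km))$.
\end{lem}
\begin{proof}
As $L^3=0$ and $\chi(K_X)=-1$, formula \eqref{RR} gives $\chi(L)=3$. The vanishing is that of Kawamata--Viehweg for the nef divisor $2L$ of numerical dimension $2$. Hence $h^0(L)\ge3$. If $\kappa(L)=2$, then $L$ is semi-ample by \cite[Theorem 6.1]{Ka85}. So $\kappa(L)=1$.

Consider the field generated by ratios of sections of multiples of $L$. Its algebraic closure in $\CC(X)$ has transcendence degree one, and it equals $\CC(s)$ for some $s$ because $X$ is rationally connected. The function $s$ defines the pencil $|H|$. Take $H=\{s=\infty\}$ general. The sections of $mL$ are the functions $\phi(s)$ with $\operatorname{div}\phi+mA+mkH\ge0$. If no member of the pencil is supported in $A$, these are the polynomials of degree at most $mk$.

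Connectedness follows from $H^1(X,K_X)=0$. Finally $L^2\cdot G=0$ because $L$ is nef and $L^3=0$.
\end{proof}

\begin{lem}\label{flop}
In Setup \ref{setup}, let $G$ be a prime divisor and $X\to S$ a morphism. Suppose that one of the following holds:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $S$ is a point, $B=G$, and $|G|$ has no fixed part;
\item $S=\PP^1$, $G$ dominates $S$, and $B\in\{G,G+L\}$ is nef on the generic fibre.
\end{enumerate}
Then after finitely many flops over $S$, which preserve Setup \ref{setup}, the divisor $B$ is nef over $S$.
\end{lem}
\begin{proof}
Only finitely many curves contracted in $S$ are $B$-negative. Indeed, they lie in the base locus of $|G|$ in case (i), and in finitely many fibres of $G\to S$ in case (ii).

Take $B$ effective and $\epsilon>0$ small. As $L$ is nef, $B$ is non-negative on the part of $\overline{NE}(X/S)$ where $K_X+\epsilon B\ge0$. So if $B$ is not nef over $S$, it is negative on a $(K_X+\epsilon B)$-negative extremal ray. The contraction of this ray is small, hence $K_X$-trivial by Theorem \ref{cut}. Its flop preserves all the assumptions, and such flops terminate \cite[Theorem 6.14, Corollary 6.19]{KM}.
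\end{proof}

\begin{nota}\label{theta}
For a prime divisor $G\subset X$, let $\widetilde G$ be the minimal resolution of its normalisation. The pullback of $K_G$ is $K_{\widetilde G}+\Theta$, with $\Theta$ effective and integral. The support of $\Theta$ contains every curve that dominates a curve of singular points of $G$, and every irrational curve contracted in $G$.
\end{nota}

\section{Anticanonical system without fixed part}

By Lemma \ref{flop} we may assume that $H$ is nef. For smooth $X$, the two results of this section are due to Xie \cite{X1}. The first one needs a different proof in the singular case.

\begin{prop}\label{dichotomy}
In Setup \ref{setup}, suppose that $H$ is nef. Then either $A=0$ and $L\sim2H$, or $A\ne0$ and $|H|$ is base-point-free.
\end{prop}
\begin{proof}
If $|H|$ is base-point-free, then $A\ne0$ because $\nu(L)=2$. Assume that it is not, so that $H^2$ is a non-zero effective cycle. Expanding $L^2\cdot H=0$ with $L\sim A+kH$ gives $L\cdot H^2=0$, and then $H^3=0$.

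Take $H$ very general, put $S=\widetilde H$, and let $h$ be the pullback of $H$ to $S$. By the Hodge index theorem $L|_S\equiv ch$, with $c\ge k\ge2$. If $c=2$, then $k=2$ and $A\cap H=\emptyset$, so $A=0$ by connectedness. Suppose that $c>2$. Since
\[
K_S+\Theta\equiv-(c-1)h,
\]
the surface $S$ is birationally ruled. Recall that a rational curve through a very general point of $X$ has $L$-degree at least $2$, since it is free on a resolution.

\emph{Case 1: $S$ is rational.} Neither $K_S+h$ nor $-h$ is effective. Hence $\chi(K_S+h)=1+\frac12K_S\cdot h\le0$, and $K_S\cdot h<0$. By Riemann--Roch a multiple of $h$ has a mobile part, so $S$ is covered by curves $\Gamma$ with $h\cdot\Gamma=0$. They are numerically proportional to $h$, so $\Gamma^2=0$ and $K_S\cdot\Gamma<0$. Thus they are rational curves with $L\cdot\Gamma=0$, which is impossible.

\emph{Case 2: $S$ is irrational.} Let $\Gamma$ be a general ruling. Then $h\cdot\Gamma\ge1$, and
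\[
2=\Theta\cdot\Gamma+(L-H)\cdot\Gamma,\qquad (L-H)\cdot\Gamma>h\cdot\Gamma.
\]
So $\Theta\cdot\Gamma=0$ and $h\cdot\Gamma=1$. The divisor cut on $S$ by another member of $|H|$ therefore has a single horizontal component. It is a section of the ruling and is not contained in $\Theta$. By Notation \ref{theta}, it maps birationally onto an irrational component $B$ of the base locus of $|H|$.

Apply this to the generic member of the pencil, whose function field is $\CC(X)$. The base of its ruling is birational to $B_{\CC(s)}$. Hence $\CC(B)\subset\CC(X)$, which contradicts rational connectedness.
\end{proof}

\begin{prop}\label{indextwo}
In Setup \ref{setup}, suppose that $A=0$ and $L\sim2H$. Then $X$ is of type {\rm(1)}, {\rm(2)} or {\rm(3)}.
\end{prop}
\begin{proof}
We follow \cite[Section 3]{X1}. Let $\varphi\colon X\to Y$ be a $K_X$-negative extremal contraction. No curve has $L$-degree $1$, and $Y$ is not a point. We apply Theorem \ref{cut}.

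If $\varphi$ is birational, it blows up a smooth point, with exceptional divisor $E$. Then $-K_Y=2H_Y$ and $\varphi^*H_Y=H+E$. This divisor is nef and $H_Y^3=1$, so we get type (3).

If $Y$ is a surface, then $\varphi$ has no degenerate fibre, and $X=\PP(\cE)$ for the nef bundle $\cE=\varphi_*\cO_X(H)$. From $L\sim2H$ and $H^3=0$ we get $c_1(\cE)=-K_Y$ and $c_2(\cE)=K_Y^2$. This is type (2).

If $Y=\PP^1$, the general fibre is a quadric. All fibres are irreducible, and they are reduced because $X$ is factorial and $\varphi$ has a section. On each of them $H$ is ample of degree $2$ with $h^0\ge4$, so it embeds the fibre as a quadric \cite[\S5]{Fu}. Thus $X\in|\cO(2)+(2-\deg\cE)F|$ in $\PP(\cE)$, where $\cE=\varphi_*\cO_X(H)$. Now $H^3=0$ gives $\deg\cE=-2$, and $h^0(\cE)=2$ gives $h^1(\cE)=0$. The bundle $\cO(1)\oplus\cO(-1)^{\oplus3}$ would produce a fixed part in $|H|$. So we get type (1).
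\end{proof}

\section{Anticanonical system with non-empty fixed part}

\begin{set}\label{fixed}
In Setup \ref{setup}, suppose that $f\colon X\to\PP^1$ is a fibration with very general fibre $F$, and that $|L|=A+|kF|$ with $A\ne0$. Write $A=A_h+A_v$ for the decomposition into horizontal and vertical parts. Put $D=A|_F\in|-K_F|$, and let $X_\eta$ be the generic fibre.
\end{set}

The surface $F$ is smooth. The divisor $D$ is nef with $D^2=0$, and it is non-zero because the members of $|L|$ are connected. We have $\kappa(D)=0$, since otherwise $\kappa(mL+lF)\ge2$ for some $m,l>0$, whereas $L-F$ is effective and $\kappa(L)=1$. By Lemma \ref{pencil},
\begin{equation}\label{vertical}
L^2\cdot G=0\quad\text{for every vertical prime divisor }G.
\end{equation}

\subsection{Description of the fixed part}

We first treat irrational fibres. For smooth $X$ the result is due to Xie \cite{X2}.

\begin{prop}\label{irrational}
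In Setup \ref{fixed}, suppose that $F$ is irrational. Then $k=2$, $A_v=0$, and $X$ is of type {\rm(2)}.
\end{prop}
\begin{proof}
By \cite[Propositions 1.5 and 1.6]{BP}, $F$ is a $\PP^1$-bundle over an elliptic curve, and $D$ is a double section or the sum of two disjoint sections. Let $G$ be a component of $A_h$.

We claim that $K_{\widetilde G}+F$ is pseudo-effective. The Stein factorisation $\widetilde G\to B$ of $f$ is a genus one fibration. Let $\Phi$ be its fibre. By Kodaira's formula, $K_{\widetilde G}-(\chi(\cO_{\widetilde G})-2)\Phi$ is pseudo-effective, and $\chi(\cO_{\widetilde G})\ge0$. If $B\to\PP^1$ has degree $2$, then $F\equiv2\Phi$ and the claim follows. Otherwise $G_\eta$ is a section of the ruling of $X_\eta$. Then $X$ dominates $G$, so $G$ is rational and $\chi(\cO_{\widetilde G})=1$. This proves the claim.

If $D$ is reduced, then $K_G=-(kF+A-G)|_G$ contradicts the claim. So $A=2G+A_v$, and adjunction gives
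\[
2(K_{\widetilde G}+F)+2\Theta+\big(L+(k-2)F+A_v\big)|_{\widetilde G}\equiv0.
\]
All terms are pseudo-effective. Hence $k=2$ and $A_v\cap G=\emptyset$, and $A_v=0$ by connectedness.

Thus $L\sim2(G+F)$. A $K_X$-negative extremal contraction over $\PP^1$ is not the blow-up of a point, by \eqref{vertical}. It is not $f$, because $D^2=0$. As in Proposition \ref{indextwo}, it is therefore a $\PP^1$-bundle of type (2).
\end{proof}

\emph{From now on $F$ is rational.} Then $D$ is connected, as $H^1(F,K_F)=0$. It is orthogonal to its components, and it is not a proper multiple since $F$ contains a $(-1)$-curve. So $D$ is an indecomposable curve of canonical type and has one of Kodaira's configurations; see \cite{Sa} for these surfaces. Let $\gamma$ be the log canonical threshold of $(F,D)$. Its values are listed in Theorem \ref{bound}. Riemann--Roch and $\kappa(D)=0$ give
\begin{equation}\label{fibrecoh}
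h^0(X_\eta,mL)=1,\qquad h^1(X_\eta,mL)=0\qquad(m\ge0).
\end{equation}
Hence, on any crepant model of $X_\eta$, no positive multiple of $L$ has a non-zero section on the anticanonical curve. This will give condition $(*)$.

For a component $G$ of $A_h$ we have $L^2\cdot G=L\cdot F\cdot G=0$. By the Hodge index theorem, $L|_G$ is numerically a multiple of $F|_G$. Since $D$ is connected, the multiple does not depend on $G$. So there is a rational number $a\ge0$ with
\begin{equation}\label{defa}
L|_{A_h}\equiv aF|_{A_h}.
\end{equation}

\begin{prop}\label{ineq}
Put $a'=\min(a,k)$, and let $t_p$ be the thresholds of Theorem \ref{cbf} for the pair $(X,\gamma A)$. Then $a'\le2$ and
\[
\gamma k+(1-\gamma)a'+\sum_p(1-t_p)\le2.
\]
\end{prop}
\begin{proof}
The divisor $M=L-a'F$ is nef. It agrees with $L$ on vertical curves. It is non-negative on curves in $A_h$ by \eqref{defa}, and on the remaining curves because $M\sim_\QQ A+(k-a')F$. Now
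\[
K_X+\lambda A+(1-\lambda)M\sim_\QQ-\big(\lambda k+(1-\lambda)a'\big)F.
\]
Apply Theorem \ref{cbf} with $\lambda=0$ and with $\lambda=\gamma$.
\end{proof}

\begin{lem}\label{integer}
The divisor $A_h$ contains a section of $f$. In particular $a$ is an integer.
\end{lem}
\begin{proof}
For the types $II$, $III$ and $IV$, the singular point of $D$ gives a section. For the starred types the dual graph of $D$ is a tree, so the Galois group of $\CC(\PP^1)$ fixes an edge or a vertex. An edge gives a rational point of $D_\eta$. A vertex gives a conic, which has a rational point by Tsen's theorem.

For type $I_m$ we have $k=2$ by Proposition \ref{ineq}. For a component $G$ of $A_h$, adjunction gives $K_{\widetilde G}+\Theta'\sim-2F$ with $\Theta'\ge0$. If $m\ge1$, the nodes of $D$ give a horizontal component $\Sigma$ of $\Theta'$ with coefficient one. Then
\[
-2\le(K_{\widetilde G}+\Sigma)\cdot\Sigma\le-2F\cdot\Sigma,
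\]
so $\Sigma$ is a section. If $m=0$, Kodaira's formula shows that $\widetilde G\to\PP^1$ is relatively minimal, has no multiple fibre, and satisfies $\chi(\cO_{\widetilde G})=0$. As $\widetilde G$ is projective, it is then $D\times\PP^1$.
\end{proof}

We now choose a $K$-negative extremal contraction of the surface $X_\eta$ over $\CC(\PP^1)$. Since $D^2=0$, there are two possibilities. Either it is a conic bundle and $\rho(X_\eta)=2$, or it contracts a Galois orbit of disjoint $(-1)$-curves.

\subsection{Conic bundles}

We need a computation on $Q=\FF_e\times_{\PP^1}\FF_e$. Let $\sigma,\sigma'$ be the pullbacks of the two minimal sections.

\begin{lem}\label{trivial}
If $A\in|2\sigma+2\sigma'+2eF|$ is a prime divisor on $Q$, then $(\sigma'-\sigma)|_A\equiv0$.
\end{lem}
\begin{proof}
The only triple products of $\sigma,\sigma',F$ that can be non-zero are $\sigma\sigma'F=1$ and $\sigma^2\sigma'=\sigma\sigma'^2=-e$. For $\delta=\sigma'-\sigma$ we get $\delta\cdot F\cdot A=\delta^2\cdot A=0$. By the Hodge index theorem $\delta|_A\equiv\lambda F|_A$. Intersecting with $\sigma+\sigma'$ gives $0=4\lambda$.
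\end{proof}

\begin{prop}\label{conic}
Suppose that $X_\eta$ is a conic bundle with $\rho(X_\eta)=2$. Then $k=2$, $A$ is prime, and $X$ is crepant birational to a threefold of type {\rm(4)}, with $a$ as in \eqref{defa}.
\end{prop}
\begin{proof}
\emph{Step 1: $A$ is prime and the fibres of $f$ are reduced.} The components of $D_\eta$ are orthogonal to $D_\eta$. As $\rho(X_\eta)=2$, they are proportional to $D_\eta$, hence pairwise disjoint. So $D_\eta$ is irreducible and reduced. Its geometric components are conjugate and have total degree $2$ on a conic, so there are at most two of them. Therefore $\gamma\ge3/4$, and $k=2$ by Proposition \ref{ineq}. A component of $A$ in $F_p$ would give $t_p\le1-\gamma$ and $3\gamma\le2$. Hence $A$ is prime.

Suppose that $F_p$ is not reduced, so that $t_p\le1/2$. Proposition \ref{ineq} forces $\gamma=3/4$ and $t_q=1$ for all $q\ne p$. Thus $D$ has type $III$, and its two components define a connected double cover of $\PP^1$. This cover is branched at some $q\ne p$. The cycle $A\cdot F_q$ then has multiplicity at least $2$ along each component. But $(X,F_q+\frac34A)$ is log canonical near $F_q$. Adjunction on a general hyperplane section bounds these multiplicities by $4/3$, a contradiction.

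\emph{Step 2: the model.} By Tsen's theorem the base of the conic bundle is a projective line. Let $G\subset X$ be the closure of a smooth conic over a rational point. By Lemma \ref{flop} we may assume that $G$ is $f$-nef. Since $G+L$ is $f$-nef and $f$-big, $G$ defines a contraction $X\to T'$ onto a normal surface over $\PP^1$.

All components of the fibres of $T'\to\PP^1$ have multiplicity one, by Step 1. Choose one in each fibre, and contract all other vertical curves on the minimal resolution of $T'$. This gives a birational morphism $T'\to T=\FF_e$.

Let $\pi\colon\bX\to T$ be the ample model of $L$ over $T$. The morphism $X\to\bX$ is crepant and is an isomorphism on $X_\eta$. By \eqref{vertical}, $\pi$ is equidimensional, hence flat. The image of $A$, still denoted by $A$, contains no $\pi$-contracted curve by \eqref{defa}. So $A\to T$ is finite and flat of degree $2$.

Put $\cE=\pi_*\cO(L)$ and $\cG=\pi_*\cO_A(L)$. Since $R^1\pi_*\cO(mL)=0$ for $m\ge0$, we have
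\begin{equation}\label{ext}
0\to\cO_T(2F)\to\cE\to\cG\to0.
\end{equation}
For the same reason, locally on $T$, the quotient of $\bigoplus_m\pi_*\cO(mL)$ by the equation of $A$ is the homogeneous coordinate ring of $A\subset\PP(\cG)$. So this algebra is generated in degree one, and $\bX$ embeds in $\PP(\cE)$ with $A=\bX\cap\PP(\cG)$. By adjunction its class is $2\xi+W$, where $\xi$ is the tautological class and $W=-K_T-\det\cE$.

\emph{Step 3: the bundle $\cG$.} Since $h^0(L)=3=\chi(L)$, Lemma \ref{pencil} gives $H^i(L)=0$ for $i>0$. By \eqref{ext}, $\cG$ has no cohomology. By \eqref{fibrecoh} it has none on the generic fibre of $\tau\colon T\to\PP^1$ either. So $R^1\tau_*\cG$ is a torsion sheaf without sections, and it vanishes. Hence $\cG$ restricts to $\cO(-1)^{\oplus2}$ on every fibre, and
\[
\cG=\cO(uF-\sigma)\oplus\cO(vF-\sigma),\qquad e'=u-v\ge0.
\]
On $\PP(\cG)=\FF_e\times_{\PP^1}\FF_{e'}$ we have $\xi=\sigma'-\sigma+uF$ and $A\sim2\sigma+2\sigma'+(e+e')F$. This system has the fixed component $\sigma$ if $e>e'$, and $\sigma'$ if $e'>e$. As $A$ is prime, $e=e'$. Lemma \ref{trivial} and \eqref{defa} now give $u=a$, so $W=4\sigma+2(e-a)F$.

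\emph{Step 4: $a+2e\le2$.} If $e=0$, the discriminant of $\pi$ has class $2\det\cE+3W=8\sigma+(4-2a)F$, so $a\le2$.

If $e>0$, consider the section $\Sigma=\sigma\cap\sigma'$ of $\PP(\cG)\to\PP^1$. We have $(2\xi+W)\cdot\Sigma=-2e$, so $\Sigma\subset\bX$. Its normal bundle $\mathcal N$ in $\PP(\cE)$ fits into
\[
0\to\cO(-e)^{\oplus2}\to\mathcal N\to\cO(a-2)\to0.
\]
Since $\bX$ is smooth at the generic point of $\Sigma$, the differential of its equation is a non-zero map $\mathcal N\to\cO(-2e)$. This map vanishes on $\cO(-e)^{\oplus2}$, so $a-2\le-2e$.

Finally, $\Ext^1(\cG,\cO(2F))$ is a sum of groups $H^1(\PP^1,\cO(d))$ with $d\ge2-a-e\ge0$. So \eqref{ext} splits.
\end{proof}

\subsection{Birational contractions}

Suppose now that $X_\eta$ contains a Galois orbit of $n$ disjoint $(-1)$-curves. Let $E\subset X$ be its closure and put $N=L+E$. On $X_\eta$ the divisor $N$ is nef, with square $n$. By Lemma \ref{flop} we may assume that $N$ is $f$-nef. By the base-point-free theorem, $N+L$ and $N$ have ample models $\bX$ and $Y$ over $\PP^1$, and there are morphisms
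\[
X\xrightarrow{\ \psi\ }\bX\xrightarrow{\ \varphi\ }Y\xrightarrow{\ g\ }\PP^1.
\]
Both $N$ and $N+L$ descend to Cartier divisors on $\bX$, hence so does $L$. Therefore $\psi$ is crepant and $\bX$ is Gorenstein canonical. Moreover $E=\psi^*\bE$ and $A=\psi^*\bA$ for effective Cartier divisors $\bE$ and $\bA$, with $\bE$ prime.

The morphism $\varphi$ contracts $\bE$ onto a curve $C$ of degree $n$ over $\PP^1$. So $N$ is the pullback of $-K_Y$, and $K_{\bX}=\varphi^*K_Y+\bE$. In particular $Y$ is Gorenstein canonical and $-K_Y$ is $g$-ample. Since $-\bE$ is $\varphi$-ample, the exceptional locus of $\varphi$ is $\bE=\varphi^{-1}(C)$.

The following argument goes back to Mori.

\begin{lem}\label{line}
For every $y\in C$, the reduced fibre $\ell$ of $\varphi$ over $y$ is an irreducible curve with $L\cdot\ell=1$.
\end{lem}
\begin{proof}
It has dimension one because $\bE$ is irreducible. We have $R^1\varphi_*\cO_{\bX}=R^1\varphi_*\omega_{\bX}=0$, so $H^1(\ell,\cO_\ell)=H^1(\ell,-L|_\ell)=0$. Hence $1-L\cdot\ell=\chi(-L|_\ell)\ge0$. As $L$ is $\varphi$-ample and Cartier, the lemma follows.
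\end{proof}

\begin{prop}\label{prime}
The divisor $\bA$ is prime.
\end{prop}
\begin{proof}
Each of the $n$ chosen $(-1)$-curves meets exactly one component of $D$, which has multiplicity one. These components are conjugate, and $\psi$ contracts all the others. So the horizontal part of $\bA$ is prime.

Fix $p\in\PP^1$ and write $F_p=\sum m_GG$ on $X$. Let $Z=\sum r_Gm_GG$ be the part of $A$ supported in $F_p$, and put $\bZ=\psi_*Z$. We must show that $\bZ=0$.

\emph{Step 1: $\bZ$ is proportional to the fibre $\bX_p$.} For $G\subset F_p$, the numbers $L^2\cdot G$, $L\cdot F\cdot G$ and $L\cdot A_h\cdot G$ vanish, by \eqref{vertical} and \eqref{defa}. Hence $L\cdot Z\cdot G=0$. As in Zariski's lemma,
\[
0=L\cdot Z^2=-\sum_{\{G,G'\}}m_Gm_{G'}(r_G-r_{G'})^2\,L\cdot G\cdot G'.
\]
So $r_G=r_{G'}$ whenever $G\cap G'$ contains a curve of positive $L$-degree. This implies:
\begin{itemize}
\item[$(\dagger)$] if $\Gamma\subset\bX_p$ is an irreducible curve with $L\cdot\Gamma>0$, then $r_G$ is the same for all $G$ with $\psi(G)\supset\Gamma$.
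\end{itemize}
Indeed, these $G$ cover the connected fibre of $\psi$ over a general point of $\Gamma$. If two of them meet in that fibre, they share a curve dominating $\Gamma$.

Suppose that two components of $\bX_p$ share a curve $\Gamma$ with $L\cdot\Gamma=0$. Since $2L+\bE$ is ample over $\PP^1$, this curve meets $\bE$ at some point $x$. As $\bE$ is Cartier, each of the two components meets $\bE$ along a curve through $x$. Such a curve lies over the finite set $C\cap Y_p$. By Lemma \ref{line}, it is the fibre $\ell$ through $x$.

Thus two components of $\bX_p$ that share a curve always share one of positive $L$-degree. The fibre $\bX_p$ is connected and Cohen--Macaulay, hence connected in codimension one. By $(\dagger)$ we get $\bZ=r\bX_p$ for some $r\ge0$. We have $r<1$, because the fixed part $A=\psi^*\bA$ contains no full fibre.

\emph{Step 2: $\chi(\bX,\bZ)+\chi(\bX,-\bZ)=2$.} Consider the sheaves
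\[
\cO_{\bX}(\bZ)/\psi_*\cO_X(Z),\qquad R^i\psi_*\cO_X(Z)\quad(i>0).
\]
They are supported on a subset of $\bX_p$ of dimension at most one. Let $\Gamma\subset\bX_p$ be a curve with $L\cdot\Gamma>0$. By $(\dagger)$, we have $Z=rF_p=\psi^*\bZ$ over the generic point of $\Gamma$. There the first sheaf vanishes, and so do the others, by Kawamata--Viehweg vanishing. So $L$ is numerically trivial on the supports of these sheaves, and twisting by $K_{\bX}=-L$ does not change their Euler characteristics. Therefore
\[
\chi(\bX,\bZ)-\chi(\bX,K_{\bX}+\bZ)=\chi(X,Z)-\chi(X,K_X+Z).
\]
The Weil divisor $\bZ$ is $\QQ$-Cartier, so the sheaves on the left are Cohen--Macaulay and satisfy Serre duality \cite[Corollary 5.25, Theorem 5.71]{KM}. The left side is thus $\chi(\bZ)+\chi(-\bZ)$. The right side is $2+\frac12L\cdot Z^2=2$, by duality and \eqref{RR}.

\emph{Step 3: $r=0$.} The divisors $\pm\bZ-K_{\bX}$ are $\varphi$-ample. We have $\varphi_*\cO(\pm\bZ)=\cO_Y(\pm rY_p)$, and the divisors $\pm rY_p-K_Y$ are $g$-ample. Applying Kawamata--Viehweg vanishing to $\varphi$ and to $g$, we obtain
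\[
\chi(\bX,\pm\bZ)=\chi\big(\PP^1,\cO(\lfloor\pm r\rfloor)\big).
\]
By Step 2, $\lfloor r\rfloor+\lfloor-r\rfloor=0$. So $r$ is an integer, and $r=0$.
\end{proof}

\begin{prop}\label{birat}
The threefold $\bX$ is of type {\rm(5)}, with $C$ integral and $a$ as in \eqref{defa}. Moreover
\[
(-K_Y)^3=2n(k+a)+2p_a(C)-2.
\]
\end{prop}
\begin{proof}
By Proposition \ref{prime} and \eqref{defa}, $\bA$ contains no curve contracted by $\varphi$. Since $-\bA\sim K_{\bX}+kF$, we have $R^1\varphi_*\cO(-\bA)=0$. So $\cO_Y\to\varphi_*\cO_{\bA}$ is surjective, and $\varphi$ maps $\bA$ isomorphically onto a prime divisor in $|-K_Y-kF|$. We denote this divisor by $A$. It contains $C$, because $\bA\cdot\ell=1$.

The divisor $\bA$ is finite over $Y$ and $R^1\varphi_*\cO_{\bX}=0$. Hence $\cO(\bA)$ is $\varphi$-generated, and so is $\cO(-\bE)$. This means that $\mathcal I_C\cdot\cO_{\bX}=\cO(-\bE)$. Restricting to $\bA$, we see that $C$ is the Cartier divisor $\bE|_{\bA}$ on $A$. In particular
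\[
-K_Y|_A\equiv C+aF,
\]
and $C$ is a local complete intersection in $Y$. So $\Bl_CY$ is Cohen--Macaulay and its exceptional divisor is a reduced Cartier divisor. It is therefore normal. The induced morphism $\bX\to\Bl_CY$ is finite and birational, hence an isomorphism.

Since $K_A=-kF$, adjunction on $A$ gives $C^2=kn+2p_a(C)-2$. Thus
\[
-K_Y\cdot C=(k+a)n+2p_a(C)-2\ge0.
\]
It follows that $-K_Y|_A$ is nef, and then that $-K_Y\sim A+kF$ is nef. We also get $(-K_Y)^3=-K_Y\cdot C+(k+a)n>0$.

By Lemma \ref{integer}, it remains to prove $a\le2$. If $a>2$, then $k=2$ by Proposition \ref{ineq}. In that case $A|_A\equiv C+(a-2)F$ and $A\cdot C=an+2p_a(C)-2>0$. So $A$ is nef and big, and $H^1(Y,K_Y+A)=0$. This is absurd, since $K_Y+A\sim-2F$.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{main}]
The list follows from Propositions \ref{dichotomy}, \ref{indextwo}, \ref{irrational}, \ref{conic} and \ref{birat}. Condition $(*)$ follows from \eqref{fibrecoh}.

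Conversely, let $\bX$ be of type (4) or (5), with canonical singularities and satisfying $(*)$. Put $L=-K_{\bX}$. Then
\[
L\sim A+kF,\qquad L|_A\equiv aF.
\]
In type (4) this follows from adjunction and Lemma \ref{trivial}. In type (5) it follows from the formula for the canonical class of a blow-up along a regularly embedded centre of codimension two. Hence $L$ is nef, $L^2\equiv(a+k)A\cdot F\not\equiv0$, and $L^3=0$.

The generic fibre of $A\to\PP^1$ is an integral curve on which $L$ has degree zero. By $(*)$, no positive multiple of $L$ has a non-zero section on it. So the direct image of $\cO(mA)$ on $\PP^1$ is $\cO_{\PP^1}$ for all $m\ge0$, and $|mL|=mA+|mkF|$. In particular $L$ is not semi-ample. The general fibre of $\bX\to\PP^1$ is rational, so $\bX$ is rationally connected \cite{GHS}.
\end{proof}

No further condition can be imposed on the weak Fano pairs of degree $n\ge2$.

\begin{prop}\label{everyY}
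Let $Y$ and $A$ be as in Theorem \ref{main}{\rm(5)}, with $n\ge2$. Then there is an effective Cartier divisor $C\equiv-K_Y|_A$ on $A$ such that $\Bl_CY$ has canonical singularities and satisfies $(*)$.
\end{prop}
\begin{proof}
Put $N=-K_Y$. We first show that $|N|$ is base-point-free. A general $S\in|N|$ is a K3 surface with Du Val singularities \cite{Re,Am}, and all sections of $N|_S$ extend to $Y$. Suppose that there is a base point. By \cite{SD}, on the minimal resolution of $S$ we have $N\sim\Gamma+m\Phi$, where $|\Phi|$ is an elliptic pencil with section $\Gamma$. Then $2m-2=N^3\ge2n$. If $F\cdot\Phi>0$, then $n\ge m$, which is impossible. So $F\cdot\Phi=0$. As $F\cap S$ is connected, this gives $F\sim\Phi$ and $n=1$, a contradiction.

It follows that the pair $(Y,S)$ is canonical and that $C_0=A\cap S$ is reduced. So $\Bl_{C_0}Y$ is normal, and its discrepancies are those of $(Y,\mathcal I_{C_0})$. Since $\mathcal I_{C_0}\supset\cO_Y(-S)$, it is canonical.

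We now move $C_0$ out of its linear equivalence class. The sequence $0\to\omega_Y(kF)\to\cO_Y\to\cO_A\to0$ gives $R^1g_*\cO_A=\cO(k-2)$. So for a general fibre $A_q$, the map $\Pic^0(A)\to\Pic^0(A_q)$ is surjective onto a one-dimensional group. A very general $P\in\Pic^0(A)$ thus has infinite order on the reduced connected curve $A_q$. By semicontinuity it has infinite order on the generic fibre.

Since $H^1(Y,N)=H^2(Y,kF)=0$, we have $H^1(A,N)=0$. Hence $C_0$ deforms to a divisor $C\in|N|_A+P|$ for all $P$ near the origin. The blow-ups $\Bl_CY$ form a flat family of Gorenstein threefolds. By \cite{El}, they have rational, hence canonical, singularities for $P$ near the origin.
\end{proof}

\section{Del Pezzo fibrations of degree one}

Let $k\ge2$ and $0\le a\le2$ be integers, and put $w=k+a-2$. Consider the toric $\PP(1,1,2,3)$-bundle over $\PP^1$ whose fibre coordinates $t,z,x,y$ have classes
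\[
\xi-kF,\qquad\xi-aF,\qquad2(\xi-wF),\qquad3(\xi-wF).
\]
Let $Y$ be the hypersurface
\begin{equation}\label{W}
y^2=x^3+x\sum_{i=0}^4\alpha_it^iz^{4-i}+\sum_{i=0}^6\beta_it^iz^{6-i},
\end{equation}
where the coefficients are forms on $\PP^1$ of degrees
\[
\deg\alpha_i=i(k-a)-4(k-2),\qquad\deg\beta_i=i(k-a)-6(k-2).
\]
It avoids the singular locus of the bundle, and $-K_Y=\xi$ by adjunction. Put $A=\{t=0\}\in|-K_Y-kF|$.

\begin{prop}\label{sextic}
In Proposition \ref{birat}, suppose that $n=1$. Then $(Y,A)$ is of the form \eqref{W}.
\end{prop}
\begin{proof}
The relatively ample divisor $N=-K_Y$ has degree one on the fibres of $A\to\PP^1$. These are therefore integral curves of arithmetic genus one, and their section rings are given by Weierstrass equations. Moreover $R^1g_*\cO(mN)=0$ for $m\ge0$. So locally on $\PP^1$, the algebra $\bigoplus_mg_*\cO(mN)$ has generators $t,z,x,y$ of degrees $1,1,2,3$ and one sextic relation.

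Complete the square and the cube. Then $(x,y)$ is unique up to $(u^2x,u^3y)$ with $u$ a unit. So $x$ and $y$ generate line bundles $\cO(2w)$ and $\cO(3w)$ for some $w$.

Since $\chi(N|_A)=\chi(\cO_A(C+aF))=a+1$, we have $g_*(N|_A)=\cO(a)$. The bundle $g_*\cO(N)$ is an extension of $\cO(a)$ by $\cO(k)$, and it splits because $a\le k$. Finally, adjunction gives $w=k+a-2$.
\end{proof}

\begin{rem}\label{section}
Suppose that $\alpha_0=\beta_0=0$, which is automatic for $k\ge3$. The fibres of $A$ are then cuspidal cubics. The function $zx/y$ identifies the union of their smooth loci with the total space of $\cO_{\PP^1}(k-2)$. So the sections of $A\to\PP^1$ that are Cartier divisors are the curves $C_p=(0:p:1:1)$, with $p$ a form of degree $k-2$.

These curves are algebraically equivalent, and $C_0=\{z=0\}$. Hence $-K_Y|_A\equiv C_p+aF$. The degree zero Picard group of a cuspidal cubic is the additive group, so $(*)$ holds exactly when $p\ne0$. The threefold $Y$ is smooth along $C_p$, because its Cartier divisor $A$ is.

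Consequently, if $Y$ has a projective crepant resolution that is an isomorphism over its smooth locus, then blowing up $C_p$ with $p\ne0$ gives a \emph{smooth} threefold $X$ as in Theorem \ref{main}, with $h^0(X,-K_X)=k+1$.
\end{rem}

\begin{ex}\label{columns}
Take $a=0$ and $y^2=x^3+\mu$, with $\mu$ as follows.
\[
\begin{array}{c|ccccc}
\mu&t^2z^4&t^3z^3&t^4z^2&t^3zx&t^5z\\\hline
k&3&4&6&8&12\\
D&IV&I_0^*&IV^*&III^*&II^*
\end{array}
\]
In each case the coefficient of $\mu$ in \eqref{W} has degree zero. So $Y\to\PP^1$ is a locally trivial bundle of surfaces with Du Val singularities. Its fibrewise minimal resolution is smooth, projective and crepant. The type of $D$ is the Kodaira type of the Weierstrass equation at $t=0$.
\end{ex}

\begin{ex}\label{allk}
Let $k+5a\le12$ and consider
\[
y^2=x^3+t^5(\beta_5z+\beta_6t),\qquad\deg\beta_5=12-k-5a,\quad\deg\beta_6=12-6a.
\]
Choose $\beta_5\ne0$ with simple zeros, none of which is a zero of $\beta_6$. Then $Y$ is smooth outside the curve $t=x=y=0$. Near this curve put $z=1$ and $u=\beta_5+\beta_6t$, so that the equation becomes $y^2=x^3+t^5u$.

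Where $\beta_5\ne0$, this is locally the product of an $E_8$ singularity and a line. At a zero of $\beta_5$, the functions $t,u,x,y$ are local coordinates, and $Y$ is the affine cone over the surface $\{y^2=x^3+t^5u\}\subset\PP(1,1,2,3)$. The only singularity of that surface is an $E_8$ point. The blow-up with weights $(1,1,2,3)$ is crepant and replaces the cone by a line bundle over the surface.

After these blow-ups, the singular locus is a smooth curve along which the threefold is locally the product of $E_8$ and a line. Repeatedly blowing up the singular locus gives a smooth projective crepant resolution.
\end{ex}

\begin{rem}
For $a=1$ and $3\le k\le7$, the threefold $Y$ of Example \ref{allk} is Fano, $|-K_Y|$ has a base curve, and the anticanonical image is $\FF_{k-1}$. It does not appear in the list of \cite{JR}. The argument given there for ruled images excludes small $K$-negative contractions. On a Gorenstein canonical threefold these can occur along a curve of singularities. We exclude them only on terminal threefolds, and we do not use that list.
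\end{rem}

\begin{proof}[Proof of Theorem \ref{bound}]
By Propositions \ref{irrational}, \ref{conic} and \ref{prime}, no member of $|H|$ is supported in the fixed part. So Lemma \ref{pencil} gives the anticanonical ring. Propositions \ref{dichotomy}, \ref{irrational} and \ref{conic} give $k=2$ outside case (5).

In cases (4) and (5) we have $a\le2\le k$. Proposition \ref{ineq} thus gives $\gamma k+(1-\gamma)a\le2$, and in particular $k\le2/\gamma\le12$.

The first three columns are realised by products $F\times\PP^1$. Here $F$ is the blow-up of nine very general smooth points on a plane cubic of the given type, with three on the line and six on the conic for type $III$. The other sharpness statements follow from Remark \ref{section} and Examples \ref{columns} and \ref{allk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
If $k\ge9$, Theorem \ref{bound} shows that we are in the situation of Proposition \ref{birat}, with $D$ of type $II^*$ and $a=0$. The nine components of $D$ span $K_F^\perp$ over $\QQ$, and only one of them has multiplicity one. Any two $(-1)$-curves $\ell,\ell'$ on $F$ meet that component and no other, so $\ell'\equiv\ell+mD$. Taking squares gives $m=0$. Hence $n=1$.

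Now apply Proposition \ref{sextic} and Remark \ref{section}. All coefficients in \eqref{W} other than $\alpha_4,\beta_5,\beta_6$ have negative degree. We have $\beta_5\ne0$ because the general fibre of $g$ has Du Val singularities.

If $k=12$, then $\beta_5$ is a constant, and we replace $z$ by $\beta_5z+\beta_6t$. For any $\alpha$, the threefold $y^2=x^3+\alpha t^4x+t^5z$ is singular only along $t=x=y=0$. Every fibre has an $E_8$ point there, so $Y$ is locally a product along this curve. It has a smooth projective crepant resolution as in Example \ref{allk}, and Remark \ref{section} applies to every $p\ne0$.
\end{proof}

\end{document}
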